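\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[The minimal rank of $n$-universal lattices]{On the minimal rank of $n$-universal lattices over totally real fields of large discriminant}
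\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a totally real field of degree $d$ and large discriminant $\Delta$. We prove that a definite $n$-universal lattice over $K$ has rank at least $\Delta^{(n-1)(n+4)/4-C/n}$, where $C$ depends only on $d$. Over real quadratic fields, and conditionally over all totally real fields, we construct one of rank at most $\Delta^{(n-1)(n+4)/4+C/n}$. The construction uses the recent zero-free half-plane for Dirichlet $L$-functions; the lower bound does not. Over the same fields, the rank is at least $\Delta^{n(n+1)/4-o(1)}$ for every $n\ge2$, and the minimal rank of a classic $1$-universal lattice is $\Delta^{1/2+o(1)}$.
\end{abstract}
\maketitle

\section{Introduction}

An integral quadratic lattice is \emph{$n$-universal} if it represents every integral lattice of rank $n$; over a totally real field, all these lattices are understood to be totally positive definite. The first examples go back to Lagrange, Mordell \cite{Mor} and Ko \cite{Ko}: for $n\le5$, the sum of $n+3$ squares represents all positive definite classic $n$-ary forms over $\Z$. The local theory is now complete, through the work of He, Hu and Xu \cite{HHX} at non-dyadic primes and of He and Hu \cite{HH} at dyadic primes. Locally, the maximal lattices form a testing set and $n+3$ variables always suffice.

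The corresponding global question asks for the least rank $U_K(n)$ of an $n$-universal lattice over a totally real field $K$, and for its dependence on the discriminant $\Delta$. For representations of numbers this question has a large literature. The least rank is unbounded \cite{BK}, although it is at most $8$ for infinitely many quadratic fields \cite{Kim}. Kitaoka's conjecture on ternary forms was recently proved \cite{KKOY}, and power lower bounds are known in several families \cite{Yat,KT,Oll}.

Less is known for $n\ge2$. Oh \cite{Oh} computed the classic minimal rank over $\Z$ for $n\le10$, and Tinkov\'a and Yatsyna \cite{TY} gave bounds in terms of additively indecomposable forms. Park, Visser, Yatsyna and Yoon \cite{PVYY} determined $\log U_K(n)$ for classic lattices up to $O(n\log n)$, when $n\to\infty$ and $K$ is fixed outside a finite set. For fixed $n\ge3$ and fixed degree, their explicit estimate reads $U_K(n)\gg\Delta^{(n-1)/4}$. Their method compares $U_K(n)$ with the numbers of unimodular lattices of ranks $n$ and $n+3$. The corresponding masses are about $\Delta^{n(n-1)/4}$ and $\Delta^{(n+2)(n+3)/4}$, so this comparison leaves a gap of at least $3(n+1)/2$ in the exponent.

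In this paper we locate the exponent within $O(1/n)$. It is neither of the two values given by unimodular lattices.

\medskip

\noindent{\bf Notation and terminology.} Let $K$ be a totally real field of degree $d\ge2$, with ring of integers $\cO$, different $\fd$ and discriminant $\Delta$. We write $\Nm$ and $\Tr$ for the absolute norm and trace, and $h_2$ for the order of the $2$-torsion of the class group. We use the language of \cite{OM}. Lattices need not be free, and their bilinear forms $B$ are totally positive definite.

A lattice $L$ is \emph{classic} if $B(L,L)\subseteq\cO$, and \emph{even} if $B(x,x)\in2\cO$ for all $x\in L$. Scaling by $2$ identifies the integral lattices of \cite{HH} with the even ones. We fix one of these two \emph{types}. The words ``maximal'' and ``$n$-universal'', and the symbol $U_K(n)$, refer to lattices of that type. All results hold for both types unless we say otherwise.

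Let $L^\#$ be the dual of $L$ and $\mathfrak vL$ its volume ideal. We put
\[
D(L)=\Nm(\mathfrak vL),\qquad \lambda(L)=\frac{\log D(L)}{\log\Delta},\qquad |x|^2=\Tr B(x,x),\qquad \mu(m)=\frac{m(m-1)}4 .
\]
A \emph{family} is an infinite set of totally real fields of the same degree $d$. We always fix $n$ and let $\Delta\to\infty$; the symbols $o(1)$, $\ll$ and $\asymp$ may depend on $n$ and $d$. In contrast, the constants implied by $O(\cdot)$ in exponents of $\Delta$, and in estimates for $\lambda$, \emph{never depend on $n$}.

Our upper bounds need ideals of small norm. For an integer $b\ge1$, let $\mathcal C_b$ be the narrow ray class group of $K$ modulo $b$, divided by its subgroup of squares.

\begin{defn}
A family is \emph{admissible} if, for each fixed $A$ and uniformly for $b\le\Delta^A$, the following hold.
\begin{itemize}
\item[(A1)] Every class in $\mathcal C_b$ contains an integral ideal whose norm is squarefree and of size $\Delta^{o(1)}$.
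\item[(A2)] Every character of $\mathcal C_b$ equals $1$ on at least $\Delta^{2-o(1)}$ primes of norm at most $\Delta^2$.
\end{itemize}
\end{defn}

The real quadratic fields form an admissible family (Proposition \ref{prop:adm}). We deduce this from the theorem, proved in the recent preprint \cite{OAI}, that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. Under the generalized Riemann hypothesis, every family with $h_2=\Delta^{o(1)}$ is admissible. This bound on $h_2$ is conjectured in general, and is known when the Galois group is a $2$-group \cite{KW}.

\begin{thm}\label{thm:main}
For each $d\ge2$ there is a constant $C$ such that the following hold for all $n\ge2$.
\begin{itemize}
\item[(i)] For every totally real field $K$ of degree $d$ with $\Delta$ sufficiently large,
\[
U_K(n)\ge\Delta^{\frac{(n-1)(n+4)}4-\frac Cn}.
\]
\item[(ii)] If $K$ runs through the real quadratic fields, or through any admissible family of degree $d$, then for $\Delta$ sufficiently large,
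\[
U_K(n)\le\Delta^{\frac{(n-1)(n+4)}4+\frac Cn}.
\]
\end{itemize}
\end{thm}

Part (i) uses no information on zeros of $L$-functions or on class groups. For small $n$ we have the following complement.

\begin{thm}\label{thm:small}
Let $K$ run through the real quadratic fields, or through any admissible family. Then for every $n\ge2$,
\[
\Delta^{\frac{n(n+1)}4-o(1)}\le U_K(n)\le\Delta^{\frac{(n+1)(n+2)}4+o(1)}.
\]
For classic lattices, $U_K(1)=\Delta^{1/2+o(1)}$.
\end{thm}

For example, a $2$-universal lattice over a real quadratic field needs $\Delta^{3/2-o(1)}$ variables. The lower bounds in Theorem \ref{thm:small} come from a matrix version of the trace method of Yatsyna \cite{Yat} and Kala and Tinkov\'a \cite{KT}. For $n=1$, the lower bound was proved by Oller \cite[Theorem 1.3]{Oll} for primitive fields whose codifferent has a totally positive generator. We do not prove that $\log U_K(n)/\log\Delta$ converges for any fixed $n\ge2$, and we have not optimized $C$.

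The exponent in Theorem \ref{thm:main} arises as follows. The hardest maximal lattices to represent are those that split off an anisotropic $\p$-modular plane at a set of primes $\p$ whose product has norm about $\Delta$. They do not fit into nearly unimodular lattices of rank $n+1$; this local obstruction is also noted in \cite[\S3]{PVYY}. Each of them lies in about $\Delta^{3/2}$ of the $\Delta^{\mu(n+2)}$ nearly unimodular lattices of rank $n+2$. A random selection of about $\Delta^{\mu(n+2)-3/2}$ of the latter therefore suffices, and $\mu(n+2)-3/2=(n-1)(n+4)/4$. To see that nothing does better, we prove a rigidity property: inside any integral lattice, two typical hard lattices are either orthogonal or meet in codimension at most two.

Section \ref{sec:pre} collects counting estimates, and Section \ref{sec:typ} describes typical maximal lattices. The lower and upper bounds for large $n$ occupy Sections \ref{sec:low} and \ref{sec:up}. In Section \ref{sec:proof} we treat small $n$ and admissibility, and finish the proofs.

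\section{Volumes and class numbers}\label{sec:pre}

We use Minkowski's theorems and transference \cite{Cas} freely. As a Euclidean $\Z$-lattice, $L$ satisfies
\[
\covol(L)^2=\Delta^{\rank L}D(L).
\]
This formula defines $D$ and $\lambda$ for any finitely generated projective $\cO$-module with an inner product at each real place. The function $\lambda$ is additive in exact sequences, a quotient being identified with an orthogonal projection. Passing to a sublattice of index $i$ multiplies $D$ by $i^2$. If $L$ is classic, then $D(L)=[L^\#:L]\ge1$. The next lemma is standard (cf. \cite{Stu,Gra}).

\begin{lem}\label{lem:vol}
Let $Y$ and $Y'$ be primitive sublattices of $L$.
\begin{itemize}
\item[(i)] The projection of $L$ onto $Y^\perp$ is dual to $L^\#\cap Y^\perp$, and $\lambda(L^\#\cap Y^\perp)=\lambda(Y)-\lambda(L)$.
\item[(ii)] $\lambda(Y+Y')+\lambda(Y\cap Y')\le\lambda(Y)+\lambda(Y')$.
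\item[(iii)] If $z\in L_1\otimes L_2$ has rank $j\ge1$, then $|z|^{2dj}\ge D(Z_1)D(Z_2)$ for some sublattices $Z_i\subseteq L_i$ of rank $j$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from additivity and $\lambda(L^\#)=-\lambda(L)$. For (ii), the bijection $Y/(Y\cap Y')\to(Y+Y')/Y'$ does not increase lengths. For (iii), take primitive $Z_i$ of rank $j$ with $z\in Z_1\otimes Z_2$. Then $z$ maps $Z_1^\#$ injectively into $Z_2$. So the product of the squares of its $dj$ singular values is at least $D(Z_1)D(Z_2)$.
\end{proof}

Let $L$ be maximal. At a non-dyadic prime, $L_\p$ is the orthogonal sum of a unimodular lattice and an anisotropic $\p$-modular lattice of rank $0$, $1$ or $2$. Let $\fa$ (resp. $\fb$) be the product of the non-dyadic primes where this rank is $2$ (resp. $1$). These ideals depend only on the space $KL$.

At a dyadic prime, $L_\p$ has a unimodular component of corank at most $4$, and $\ord_\p\mathfrak vL\ll1$. See \cite[Proposition 3.7]{HH} for even lattices and \cite[\S3]{PVYY} for classic ones. Hence $D(L)\asymp\Nm(\fa^2\fb)$, and $L^\#/L$ is generated by four elements. It also follows that each maximal lattice of one type is commensurable, with bounded indices, with a maximal lattice of the other type.

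\begin{lem}\label{lem:count}
Fix $m$ and $A$.
\begin{itemize}
\item[(i)] If $L$ is maximal of rank $m\ge2$ and $D(L)\le\Delta^A$, then the number of classes of maximal lattices on $KL$ is
\[
\Delta^{\mu(m)+o(1)}\Nm(\fa)^{m-2}\Nm(\fb)^{(m-1)/2}.
\]
\item[(ii)] Let $1\le x\le\Delta^A$. The number of classes of classic lattices of rank $m\ge1$ with $D\le x$ is at most $\Delta^{\mu(m)+o(1)}x^{m/2}$ on a given space, and at most $h_2\Delta^{\mu(m)+o(1)}x^{(m+1)/2}$ in total.
\end{itemize}
\end{lem}

\begin{proof}
(i) It is enough to treat even lattices. The maximal ones on $KL$ form one genus. Their automorphism groups are finite subgroups of $\mathrm{GL}_{md}(\Z)$, so the class number is comparable to the mass. By Shimura's formula (\cite[Theorem 5.8]{Shi}; see also \cite{GHY}), the mass is, up to bounded factors,
\[
\prod_{i=1}^{k}|\zeta_K(1-2i)|\prod_\p c_\p\qquad\text{or}\qquad|L(1-k,\chi)|\prod_{i=1}^{k-1}|\zeta_K(1-2i)|\prod_\p c_\p,
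\]
according as $m=2k+1$ or $m=2k$. Here $\chi$ is the discriminant character, whose conductor has odd part $\fb$. One has $c_\p=1$ for $\p\nmid2\fa\fb$, $c_\p\asymp1$ for $\p\mid2$, and $c_\p\asymp\Nm(\p)^{m-2}$ for $\p\mid\fa$. For $\p\mid\fb$, one has $c_\p\asymp\Nm(\p)^{(m-1)/2}$ if $m$ is odd and $c_\p\asymp1$ if $m$ is even. Now apply the functional equations and, if $m=2$, the Brauer--Siegel theorem.

(ii) Suppose the maximal classic lattices on a space have $D\asymp D_0$. They fall into at most $\Delta^{\mu(m)+o(1)}D_0^{(m-1)/2}$ classes. Each has at most $\Delta^{o(1)}(x/D_0)^{m/2}$ sublattices with $D\le x$, because sublattices are counted by $\zeta_K(s)\cdots\zeta_K(s-m+1)$. So this space contributes at most $\Delta^{\mu(m)+o(1)}x^{m/2}D_0^{-1/2}$. Given $\fa$ and $\fb$, there are $\ll h_2$ possible determinants and $\Delta^{o(1)}$ possible systems of Hasse symbols. Summing over $\Nm(\fa^2\fb)\ll x$ gives the result.
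\end{proof}

We will use the trivial bound $h_2\le\Delta^{1/2+o(1)}$. In an admissible family, (A1) gives $h_2=\Delta^{o(1)}$.

\begin{lem}\label{lem:glue}
Let $x,y\le\Delta^A$, and let $Y$ be classic of rank $k$ with $D(Y)\le y$. The number of classes of classic lattices $L$ of rank $k+j$ with $D(L)\le x$ that contain $Y$ primitively is at most
\[
h_2\Delta^{\mu(j)+o(1)}(xy)^{(j+1)/2}(xy^2)^{\min\{k,j\}}.
\]
\end{lem}

\begin{proof}
Put $Y'=L\cap Y^\perp$. The module $L/(Y\perp Y')$ embeds in both $Y^\#/Y$ and $Y'^\#/Y'$. Hence $D(Y')\le xy$, and $L/(Y\perp Y')$ is generated by $\min\{k,j\}$ elements of the discriminant module of $Y\perp Y'$, which has order at most $xy^2$. Now count the lattices $Y'$ by Lemma \ref{lem:count}(ii).
\end{proof}

\begin{lem}\label{lem:siegel}
Let $G$ be a totally positive definite symmetric $\ell\times\ell$ matrix over $\cO$, and let $m\ge\ell^2+\ell+8$. Over a genus of maximal lattices of rank $m$, the average number of $\ell$-tuples with Gram matrix $G$ is
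\[
\ll\Delta^{-\ell m/2+\ell(\ell+1)/4}\Nm(\det G)^{(m-\ell-1)/2}.
\]
\end{lem}

\begin{proof}
Weighted and unweighted averages are comparable. By Siegel's theorem \cite{Sie}, the weighted average is a constant depending on $m,\ell,d$, times the displayed expression, times $D(L)^{-\ell/2}\prod_\p\alpha_\p$. Here $\alpha_\p$ is the limit of $\Nm(\p)^{r\ell(\ell+1)/2}$ times the probability that a tuple in $L_\p^\ell$ has Gram matrix $G$ modulo $\p^r$. If $\psi$ is an additive character of conductor $\cO_\p$, then
\[
\alpha_\p=\sum_{a_{ij}\in K_\p/\cO_\p}\ \int_{L_\p^\ell}\psi\Big(\sum_{i\le j}a_{ij}\big(B(x_i,x_j)-G_{ij}\big)\Big)\,dx.
\]
The squared modulus of each Gauss integral is at most the measure of the radical of its polar form. Suppose $(a_{ij})$ has exact denominator $\p^r$. As $L_\p$ has a unimodular component of rank at least $m-4$, that measure is at most $\Nm(\p)^{-(r-\ord_\p2)(m-4)}$. There are at most $\Nm(\p)^{r\ell(\ell+1)/2}$ such terms. Hence $\prod_\p\alpha_\p\ll1$.
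\end{proof}

\section{Typical maximal lattices}\label{sec:typ}

In this section we fix $\kappa\ge10$, and the constants in $O(\cdot)$ depend on $d$ and $\kappa$. Operator norms are taken with respect to $|\cdot|$.

\begin{prop}\label{prop:typ}
There is a constant $c=c(d,\kappa)$ with the following property. Let $n$ be large in terms of $d$ and $\kappa$, let $m\in\{n,n+2\}$, and let $V$ be a space of dimension $m$ whose maximal lattices have $\lambda\le3$. Then all but a proportion $\ll\Delta^{-2}$ of the classes of maximal lattices $L$ on $V$ satisfy the two conditions below.
\begin{itemize}
\item[(T1)] Every sublattice $Y\subset L$ of rank $k$, with $0<k<m$, has
\[
\lambda(Y)\ge\min\{k,\ \lambda(L)+m-k,\ \kappa\}-c/n.
\]
\item[(T2)] Let $S\in\mathrm{End}_K(V)$ be an isometry, or self-adjoint of norm at most $1$. If $[L:L\cap S^{-1}L]\le\Delta^\kappa$, then $S$ has an eigenspace in $V$ of dimension at least $m/3$.
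\end{itemize}
\end{prop}

We call a maximal lattice satisfying (T1) and (T2) \emph{$\kappa$-typical}.

\begin{proof}
For (T1) we may assume that $Y$ is primitive. Put $j=m-k$ and $k'=\min\{k,j\}$, and let $t$ be the right side of (T1). By Lemma \ref{lem:count}(i), there are at least $\Delta^{\mu(m)-o(1)}D(L)^{(m-2)/2}$ classes in all. By Lemmas \ref{lem:count}(ii) and \ref{lem:glue}, the proportion containing a $Y$ with $\lambda(Y)\le t$ is at most $\Delta^E$, where
\[
2E=mt-k\lambda(L)-kj+O(k')\le m\min\{k',\kappa\}-k'(m-k')-c+O(k').
\]
The implied constants do not depend on $c$. If $k'\le4\kappa$, then $2E\le-c+O(1)$. If $k'>4\kappa$, then $2E\le-mk'/4+O(k')$. So $E\le-2$ once $c$ and $n$ are large. We fix such a $c$.

Now suppose that $L$ satisfies (T1) and that $S$ violates (T2). By (T1) with $k=1$, nonzero vectors of $L$ have length at least $\Delta^{1/(2d)-O(1/n)}$. The lattice $L_1=L\cap S^{-1}L$ has covolume at most $\Delta^{m/2+O(1)}$. By Minkowski's second theorem, at least half of its $md$ successive minima are at most
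\[
\rho=\Delta^{1/(2d)+c'/n},
\]
where $c'=c'(d,\kappa)>0$. So the vectors of $L_1$ of length at most $\rho$ span a $K$-subspace $V_0$ of dimension at least $m/2$.

Let $k\le m/24$. We claim that there are $v_1,\dots,v_k\in V_0$ with $v_1,Sv_1,\dots,v_k,Sv_k$ independent. Otherwise a maximal such system spans a space $Z$ of dimension less than $2k$, and $Sv\in Kv+Z$ for all $v\in V_0\setminus Z$. On a complement of $V_0\cap Z$ in $V_0$, the map $S$ is then congruent to a scalar modulo $Z$. It equals this scalar on a subspace of dimension at least $m/2-4k\ge m/3$, a contradiction.

Independence is a Zariski open condition of bounded degree, so we may take $v_i\in L_1$ with $|v_i|\ll\rho$. Put $\ell=2k$ and let $G$ be the Gram matrix of the $\ell$ vectors $v_i,Sv_i\in L$. Its entries have all conjugates $\ll\rho^2$. They satisfy $k(k-1)/2$ coincidences, namely
\[
B(v_i,Sv_j)=B(v_j,Sv_i)\qquad\text{or}\qquad B(Sv_i,Sv_j)=B(v_i,v_j)\qquad(i<j),
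\]
according as $S$ is self-adjoint or an isometry.

Nonzero elements of $\fd^{-1}$ have length at least $\Delta^{-1/d}$, so $\cO$ has a $\Z$-basis of length $\ll\Delta^{1/d}\le\rho^2$. Hence each entry of $G$ takes $\ll\rho^{2d}\Delta^{-1/2}$ values, and there are at most
\[
\Delta^{\ell(\ell+1)/4-k(k-1)/4+O(k)}
\]
possible matrices $G$. Each has $\Nm(\det G)\ll\rho^{2d\ell}$, so by Lemma \ref{lem:siegel} it is represented by a proportion at most $\Delta^{-\ell(\ell+1)/4+O(k)}$ of the classes. The total proportion is at most $\Delta^{-k(k-1)/4+O(k)}$. This is at most $\Delta^{-2}$ for a suitable $k=k(d,\kappa)$.
\end{proof}

\section{The lower bound for large $n$}\label{sec:low}

Throughout this section, $K$ is any totally real field of degree $d$.

\begin{thm}\label{thm:low}
If $n$ is large in terms of $d$, then $U_K(n)\ge\Delta^{\mu(n)+n-1-O(1/n)}$.
\end{thm}

This will follow from Lemmas \ref{lem:rigid}--\ref{lem:circle} below. Let $C_0$ be a large constant depending on $d$, and put $\eta=C_0/n$. We take $n$ large in terms of $C_0$. In the three lemmas, the constants in $O(\cdot)$ do not depend on $C_0$.

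Choose a rational prime $p\nmid2\Delta$ with $p^d\asymp\Delta^{1+\eta}$. Let $U$ be a totally positive definite space of dimension $n$ and determinant $1$ whose Hasse symbol at a non-dyadic prime $\p$ is $-1$ exactly when $\p\mid p$. It exists by \cite[72:1]{OM}, since the product formula can be adjusted at a dyadic prime. Then $\fa=p\cO$ and $\fb=\cO$. So the maximal lattices $N$ on $U$ have $\lambda(N)=2+2\eta+o(1)$. By Lemma \ref{lem:count}(i) and Proposition \ref{prop:typ}, the number of $10$-typical classes among them is
\begin{equation}\label{eq:F}
\Delta^{\mu(n)+(n-2)(1+\eta)+o(1)}=\Delta^{\mu(n)+n-2+C_0-2\eta+o(1)}.
\end{equation}
We call the lattices in these classes \emph{hard}. Let $M$ be $n$-universal. Hard sublattices of $M$ are primitive, because they are maximal.

\begin{lem}\label{lem:rigid}
Two hard sublattices $N,N'$ of $M$ are orthogonal, or $\rank(N\cap N')\ge n-2$.
\end{lem}

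\begin{proof}
Suppose that the orthogonal projection $T:KN\to KN'$ is nonzero. We have $TN\subseteq N'^\#$ and $T^*N'\subseteq N^\#$. Put $S=T^*T$ and
\[
N_1=\{x\in N: Tx\in N',\ Sx\in N\}.
\]
Then $N/N_1$ is an extension of a submodule of $N'^\#/N'$ by a submodule of $N^\#/N$. So it has order at most $\Delta^6$, and each of its submodules is generated by eight elements.

By (T2), $S$ has an eigenspace $E$ of dimension at least $n/3$, with eigenvalue $\alpha\in K$. If $\ord_\p\alpha<0$, then $N_1\cap E\subseteq\p(N\cap E)$, and $(N\cap E)/(N_1\cap E)$ needs at least $n/3$ generators. Hence $\alpha\in\cO$. All conjugates of $\alpha$ lie in $[0,1]$, so $\alpha=0$ or $\alpha=1$.

Suppose $\alpha=0$. Then $Y=N\cap\ker T$ and $Y'=N'\cap\ker T^*$ have the same rank, between $n/3$ and $n-1$. The map $T$ sends the projection of $N$ onto $Y^\perp$ injectively into $N'^\#\cap Y'^\perp$, without increasing lengths. By Lemma \ref{lem:vol}(i),
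\[
\lambda(Y')-\lambda(N')\le\lambda(N)-\lambda(Y).
\]
By (T1), the left side is at least $1-c/n$ and the right side is at most $c/n-1$. This is impossible.

So $\alpha=1$. Then $T$ preserves lengths on $E$, whence $E\subseteq KN'$. Thus $Y=N\cap N'$ has rank $n-j\ge n/3$. Lemma \ref{lem:vol}(ii) gives $\lambda(Y)\le\lambda(N)+\lambda(N')$, and (T1) then gives $j\le\lambda(N')+c/n<3$.
\end{proof}

Two subspaces of codimension at most two in $KN'$ intersect nontrivially. So non-orthogonality is an equivalence relation on any set of hard sublattices of $M$. We call its equivalence classes \emph{clusters}.

\begin{lem}\label{lem:cluster}
There is a set of hard sublattices of $M$, of cardinality \eqref{eq:F}, in which every cluster either has at most $\Delta^{C_0-2}+1$ members, or lies in a sublattice $W\subseteq M$ of rank $n+2$ with $\lambda(W)=O(1/n)$.
\end{lem}

\begin{proof}
Let $C_1$ be a constant to be chosen. Call two hard classes \emph{close} if both contain primitively a lattice $Y$ such that either
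\begin{itemize}
\item[(a)] $\rank Y=n-1$ and $\lambda(Y)\le3+3\eta+1/n$, or
\item[(b)] $\rank Y=n-2$ and $\lambda(Y)\le4+4\eta-C_1/n$.
\end{itemize}
By Lemma \ref{lem:glue}, each $Y$ accounts for at most $\Delta^{O(1)}$ pairs. By Lemma \ref{lem:count}(ii), the number of close pairs is therefore at most
\[
\Delta^{\mu(n)+n+3C_0/2+O(1)}+\Delta^{\mu(n)+n+2C_0-C_1/4+O(1)}.
\]
If $C_1=C_1(d)$ and $C_0$ are large, this is at most $\Delta^{C_0-3}$ times \eqref{eq:F}. Discard the classes that are close to more than $\Delta^{C_0-2}$ others. They form a proportion at most $\Delta^{-1}$. Choose one copy in $M$ of each remaining class.

A cluster with more than $\Delta^{C_0-2}+1$ members contains two distinct members $N,N'$ that are not close. Put $Y=N\cap N'$ and $W=M\cap K(N+N')$. By Lemma \ref{lem:vol}(ii),
\[
\lambda(W)+\lambda(Y)\le4+4\eta+o(1).
\]
Suppose $\rank W=n+1$. For $\p\mid p$ the module $N_\p^\#/N_\p$ is not cyclic, so $W_\p$ is not unimodular. Then $D(W)\ge p^d$ and (a) holds, a contradiction. Hence $\rank W=n+2$, and since (b) fails, $\lambda(W)\le C_1/n+o(1)$.

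Let $N''$ be any member of the cluster. Then $N''\cap W$ has corank at most two in $N''$, and $\lambda(N''\cap W)\le\lambda(N'')+\lambda(W)$ by Lemma \ref{lem:vol}(ii). By (T1) the corank is zero, so $N''\subseteq W$.
\end{proof}

It remains to bound the number of hard sublattices of each such $W$. We count their orthogonal complements by the circle method.

\begin{lem}\label{lem:circle}
A sublattice $W\subseteq M$ of rank $m=n+2$ with $\lambda(W)=O(1/n)$ has at most $\Delta^{C_0-1+2\eta+O(1/n)}$ hard sublattices.
\end{lem}

\begin{proof}
\textbf{Step 1: orthogonal complements.} Put $w=D(W)$, so that $w<p$. Let $N\subset W$ be hard, and put $X=W\cap N^\perp$ and $Z=W^\#\cap N^\perp$. Then $Z$ determines $N$, we have $[Z:X]\le w$, and
\begin{equation}\label{eq:Z}
\lambda(Z)=2+2\eta-\lambda(W)+o(1).
\end{equation}
For $\p\mid p$, the lattice $W_\p$ is unimodular, so $X_\p^\#/X_\p\cong(\cO/\p)^2$. Hence $X$ scaled by $1/p$ is classic, with $\lambda=O(1/n)$. By Witt cancellation, the isometry class of $KX$ does not depend on $N$. By Lemma \ref{lem:count}(ii), the lattices $Z$ thus fall into at most $\Delta^{1/2+O(1/n)}$ classes. We fix one of them. It suffices to show that the number $r$ of isometric embeddings $Z\to W^\#$ satisfies
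\begin{equation}\label{eq:r}
r\le\Delta^{C_0-3/2+2\eta+O(1/n)}.
\end{equation}

For a sublattice $P$ of rank $j\le4$, we claim that
\begin{equation}\label{eq:gen}
\lambda(P)\ge\begin{cases}
j(1+\eta)-O(1/n)&\text{if }P\subseteq Z,\\
-j(1+\eta)-O(1/n)&\text{if }P\subseteq Z^\#,\\
j-O(1/n)&\text{if }P\subseteq W^\#.
\end{cases}
\end{equation}
The first line holds because $B(X,X)\subseteq p\cO$. The second follows from the first, \eqref{eq:Z} and Lemma \ref{lem:vol}(i). For the third we may assume $P\subseteq W$. Then $\lambda(P)\ge\lambda(P\cap X)+\lambda(P')$, where $P'\subseteq N^\#$ is the projection of $P$ onto $KN$. By (T1) and Lemma \ref{lem:vol}(i), $\lambda(P')\ge\rank P'-c/n$. This proves the claim.

\textbf{Step 2: a theta integral.} Let $H=\mathrm{Hom}_\cO(Z,W^\#)=W^\#\otimes Z^\#$, with inner product $\langle\varphi,\psi\rangle=\Tr\tr(\varphi^*\psi)$. Its dual as a $\Z$-lattice is $H^\vee=W\otimes\fd^{-1}Z$. By \eqref{eq:Z},
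\[
\covol(H)^{-1}=\Delta^{-m}wD(Z)^{m/2}\le\Delta^{C_0+2\eta+o(1)}.
\]
Let $\mathcal S$ be the real space, of dimension $3d$, of self-adjoint $K$-linear endomorphisms of $Z\otimes_\Z\R$. Let $\mathcal S_0$ be the lattice of those $s\in\mathcal S$ with $sZ^\#\subseteq w\fd^{-1}Z$. It consists of the symmetric tensors in $w\fd^{-1}Z\otimes Z$, so
\[
\covol(\mathcal S_0)\gg D(Z)^{3/2}\Delta^{-3/2}\ge\Delta^{3/2-O(1/n)}.
\]
Put
\[
\theta(s)=\sum_{\varphi\in H}\exp\big(-\pi|\varphi|^2+2\pi i\Tr\tr(s\varphi^*\varphi)\big).
\]
Since $\varphi^*\varphi Z\subseteq w^{-1}Z^\#$, this is a function on the torus $\mathcal S/\mathcal S_0$, to which we give measure $1$. The embeddings are the $\varphi$ with $\varphi^*\varphi=1$. So $e^{-2\pi d}r$ is a Fourier coefficient of $\theta$, and $r\ll\int|\theta|$.

By Lemma \ref{lem:vol}(iii) and \eqref{eq:gen}, a nonzero $\chi\in H^\vee$ has $|\chi|^{2d}\ge\Delta^{\eta-O(1/n)}\ge1$, as $C_0$ is large. Poisson summation then gives $|\theta(s)|\le\theta(0)\ll\covol(H)^{-1}$. Hence \eqref{eq:r} will follow if the set
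\[
\mathfrak M=\{s\in\mathcal S/\mathcal S_0:|\theta(s)|\ge\Delta^{C_0-2}\}
\]
has measure at most $\Delta^{-3/2+O(1/n)}$.

\textbf{Step 3: differencing.} Write $|\theta(s)|^2$ as a sum over pairs $(\varphi+\psi,\varphi)$ and apply Poisson summation in $\varphi$. This gives
\[
|\theta(s)|^2\ll\frac1{\covol(H)}\sum_{\psi\in H}\sum_{\chi\in H^\vee}e^{-\frac\pi2(|\psi|^2+|\chi-2\psi s|^2)}\le\frac1{\covol(H)}\sum_{z\in W^\#\otimes\Lambda}e^{-\frac\pi2|z|^2}.
\]
Here $\Lambda$ is the module $Z^\#\oplus\fd^{-1}Z$ of rank four, with the form $B(a,a)+B(b-2sa,b-2sa)$ on pairs $(a,b)$ at the real places. Put $\nu(P)=\lambda(P)+\rank P$.

We use the canonical filtration of $\Lambda$ \cite{Stu,Gra}. Its graded pieces $\Gamma$ have increasing slopes $\nu(\Gamma)/\rank\Gamma$, and no sublattice of $\Gamma$ has smaller slope than $\Gamma$. By Lemma \ref{lem:vol}(iii) and \eqref{eq:gen}, a nonzero $z\in W^\#\otimes\Gamma$ satisfies
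\[
|z|^{2d}\ge\Delta^{\nu(\Gamma)/\rank\Gamma-O(1/n)}.
\]
By packing in dimension $dm\rank\Gamma$, the Gaussian sum over $W^\#\otimes\Gamma$ is at most $\Delta^{O(1)}\max\{1,\Delta^{-m\nu(\Gamma)/2}\}$. Gaussian sums are submultiplicative along a filtration, since translating a lattice cannot increase its Gaussian sum. So for some term $P$ of the filtration, possibly zero,
\[
|\theta(s)|^2\le\Delta^{C_0-m\nu(P)/2+O(1)}.
\]
If $s\in\mathfrak M$, it follows that
\begin{equation}\label{eq:P}
\nu(P)\le-2\eta+O(1/n).
\end{equation}

\textbf{Step 4: the major arcs.} Let $P'$ be the projection of $P$ to $Z^\#$, and put $P''=P\cap\fd^{-1}Z$. By \eqref{eq:gen},
\[
\nu(P)\ge\nu(P')+\nu(P'')\ge(\rank P''-\rank P')\eta-O(1/n).
\]
As $C_0$ is large, \eqref{eq:P} forces $\rank P'=2$ and $P''=0$. So $P$ is the graph of a map $t:P'\to\fd^{-1}Z$. With $q=[Z^\#:P']$, we have
\[
D(P)=q^2D(Z^\#)\Nm\det\big(1+(t-2s)^*(t-2s)\big).
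\]
By \eqref{eq:Z} and \eqref{eq:P}, both $q$ and $\|t-2s\|$ are at most $\Delta^{O(1/n)}$. Thus $s$ lies within $\Delta^{O(1/n)}$ of the point $(t+t^*)/4$ of $(4qw)^{-1}\mathcal S_0$. There are at most $\Delta^{O(1/n)}$ such points modulo $\mathcal S_0$. So $\mathfrak M$ has measure at most $\Delta^{O(1/n)}/\covol(\mathcal S_0)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
By Lemma \ref{lem:circle}, every cluster in Lemma \ref{lem:cluster} has at most $\Delta^{C_0-1+2\eta+O(1/n)}$ members. By \eqref{eq:F}, there are at least $\Delta^{\mu(n)+n-1-4\eta-O(1/n)}$ clusters. They are mutually orthogonal, so their number is at most $\rank M$.
\end{proof}

\section{The upper bound}\label{sec:up}

Throughout this section, $K$ runs through an admissible family.

\begin{thm}\label{thm:up}
We have $U_K(1)\le\Delta^{1/2+o(1)}$, and $U_K(n)\le\Delta^{\mu(n+2)+o(1)}$ for all $n$. If $n$ is large in terms of $d$, then $U_K(n)\le\Delta^{\mu(n+2)-3/2+O(1/n)}$.
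\end{thm}

We begin with the classical device of subtracting squares. Call $N$ \emph{reduced} if it is maximal and all nonzero $y\in N^\#$ have $|y|>1/2$. By Minkowski's theorem, a reduced lattice of rank $n$ has $D(N)\ll\Delta^n$.

\begin{lem}\label{lem:red}
There is $g=g(n,d)$ with the following property. If $M$ represents all reduced lattices of rank $n$, then $M\perp\langle2,\dots,2\rangle$, with $g$ entries, represents all lattices of rank $n$ of the fixed type.
\end{lem}

\begin{proof}
If $0\ne y\in N^\#$ and $|y|\le1/2$, then $B(x,x')-2B(x,y)B(x',y)$ is a totally positive definite form on $N$, of the same type and with smaller $D$. Passing to an overlattice also decreases $D$. After finitely many such steps, the quadratic form on $N$ is the sum of a form represented by a reduced lattice and a form $2\sum\ell_i^2$, with $\ell_i\in\mathrm{Hom}_\cO(N,\cO)$.

There is a number $g$ such that every sum of squares of integral linear forms in $nd$ variables is a sum of $g$ such squares \cite{Ica}. Expanding the $\ell_i$ in a $\Z$-basis of $\mathrm{Hom}_\cO(N,\cO)$, we see that $g$ linear forms suffice.
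\end{proof}

Let $N$ be reduced of rank $n$, with ideals $\fa$ and $\fb$, and put $U=KN$.

\begin{lem}\label{lem:embed}
\textup{(i)} $N$ lies in a maximal lattice $W$ of rank $n+1$ with $D(W)\le\Nm(\fa)\Delta^{o(1)}$.

\textup{(ii)} There are a squarefree ideal $\q$ of norm $\Delta^{o(1)}$, prime to $2\fa\fb$, and a totally positive definite binary space $X$ with the following properties. The maximal lattices on $V=U\perp X$ are unimodular outside $2\q$. The space $X$ is anisotropic at all $\p\mid2\fa\fb\q$, and its two associated ideals are $\fa$ and $\fb\q$.
\end{lem}

\begin{proof}
Put $b=8\Nm(\fa\fb)$. Suppose that for each $\p\mid b$ an element $\delta_\p\in K_\p$ of order $0$ or $1$ is given, and let $\mathfrak f$ be the product of the primes where the order is $1$. Choose a totally positive $\delta_0\in K$ close to all the $\delta_\p$. By (A1), choose $\q$ in the class of $\delta_0\mathfrak f^{-1}$ in $\mathcal C_b$. An element congruent to $1$ modulo $b$ is a square at each $\p\mid b$. So there is a totally positive $\delta$ with
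\[
\delta\cO=\mathfrak f\q\fc^2\ \text{ for some fractional ideal }\fc,\qquad\delta\in\delta_\p K_\p^{\times2}\ \text{ for }\p\mid b.
\]
Below we take $\delta_\p=1$ unless another value is specified.

(i) For $\p\mid\fa$, let $\delta_\p$ be a uniformizer. For $\p\mid\fb$, let $-\delta_\p$ be the determinant of the unimodular component of $N_\p$. Consider $U\perp\langle\delta\det U\rangle$. At $\p\mid\fb$, the new line forms a hyperbolic plane with the $\p$-modular component of $N_\p$. At $\p\mid\fa$, it forms with that component a unimodular ternary space scaled by a uniformizer, which is isotropic. So a maximal lattice $W\supset N$ on this space has $D(W)\asymp\Nm(\fa\q)$.

(ii) For $\p\mid2\fa\fb$, choose a unit $\delta_\p$ such that $-\delta_\p\det U$ is not a square. By \cite[72:1]{OM}, there is a totally positive definite space $V$ of dimension $n+2$ and determinant $\delta$ that carries unimodular lattices at all $\p\nmid2\q$. At $\p\mid2\fa\fb\q$, the element $-\delta\det U$ is not a square, so $V_\p$ represents $U_\p$ by \cite[63:21]{OM}. At the other primes both spaces carry unimodular lattices, and the same holds. By the Hasse--Minkowski theorem, $V\cong U\perp X$. The assertions on $X$ follow from $\det X=\delta\det U$ and by comparing second residue forms.
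\end{proof}

From now on $n$ is large. Fix $X$ and $V$ as in Lemma \ref{lem:embed}(ii), and let $\pr:V\to U$ be the projection. Let $\widetilde\Omega$ be the set of maximal lattices $W$ on $V$ such that $N\subset W$ and $W\cap X$ is maximal. They all have $\lambda(W)=o(1)$. Put $\Omega=\widetilde\Omega/\SO(X)$.

\begin{lem}\label{lem:omega}
\textup{(i)} $|\Omega|\ge\Delta^{1/2-o(1)}D(N)^{1/2}$.

\textup{(ii)} A vector $v\in V\setminus U$ with $|v|\le\Delta^5$ lies in at most $\Delta^{O(1)}D(N)^{1/3}$ members of $\widetilde\Omega$.
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:count}(i), there are at least $\Delta^{1/2-o(1)}\Nm(\fb)^{1/2}$ classes of maximal lattices $X'$ on $X$. For $\p\mid\fa$, the unimodular overlattices of $N_\p\perp X'_\p$ correspond to the anti-isometries between the anisotropic planes $N_\p^\#/N_\p$ and $X'^\#_\p/X'_\p$. There are $2(\Nm\p+1)$ of these. Every system of choices occurs for some $W\in\widetilde\Omega$ with $W\cap X=X'$. As $X'$ has boundedly many automorphisms, (i) follows.

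(ii) Write $v=y+x$ with $y\in U$ and $0\ne x\in X$. We may assume that $v$ lies in some $W\in\widetilde\Omega$, so that $y\in N^\#$. We count the possible $W_\p$.

For $\p\nmid2\fa\fb\q$, we have $W_\p=N_\p\perp X'_\p$, and at most $1+\ord_\p B(x,x)$ unimodular lattices $X'_\p$ contain $x$. For $\p\mid2\fb\q$ there are boundedly many choices, since $X_\p$ is anisotropic. For $\p\mid\fa$ with $y\notin N_\p$, at most two anti-isometries send $y$ to $x$. Let $\fa_1$ be the product of the remaining primes of $\fa$. The total number of choices is then at most $\Delta^{o(1)}\Nm\fa_1$.

For $\p\mid\fa_1$ we have $x\in X'_\p$, so $\p$ divides $B(x,x)$. Up to a bounded factor, the denominator of $B(x,x)=B(v,v)-B(y,y)$ divides $\fa\fb\fa_1^{-1}$. Since $\Nm B(x,x)\le\Delta^{O(1)}$, we get $\Nm(\fa_1)^2\le\Delta^{O(1)}\Nm(\fa\fb)$. Hence $\Nm(\fa_1)^3\le\Delta^{O(1)}D(N)$.
\end{proof}

We must show that $\Omega$ meets many isometry classes. This has to hold for every reduced $N$, so we may assume that the lattices $W$ are typical, but not that $N$ is. In the next lemma the constants in $O(\cdot)$ also depend on $\kappa$.

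\begin{lem}\label{lem:iso}
Let $W\in\widetilde\Omega$ be $\kappa$-typical.
\begin{itemize}
\item[(i)] Let $\varphi:N\to W$ be a nonzero $\cO$-linear map of rank at most $\kappa$, with $\|\varphi\|\le2$. Then $\|\varphi\|\ge\Delta^{-O(1/n)}$, and $\varphi^*V$ is spanned over $\Q$ by vectors of $N^\#$ of length at most $\Delta^{O(1/n)}$.
\item[(ii)] Let $W'\in\widetilde\Omega$ be isometric to $W$, with $[W:W\cap W']\le\Delta^{\kappa/2-1}$. Then there is an isometry $g:W'\to W$ such that $Z=W\cap(g-1)V$ has rank less than $\kappa/2$ and $\lambda(Z)\le\kappa/2-1+o(1)$. Moreover, $\pr(KZ)$ is spanned over $\Q$ by vectors of $N^\#$ of length at most $\Delta^{O(1/n)}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $Z=W\cap\varphi U$ and $j=\rank Z$. By (T1), $\covol(Z^\#)\le\Delta^{O(1/n)}$. The adjoint $\varphi^*$ maps $Z^\#$ injectively into $N^\#$. Its image has covolume at most $\|\varphi\|^{dj}\Delta^{O(1/n)}$, and all its successive minima exceed $1/2$. Both claims now follow from Minkowski's second theorem.

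(ii) Let $g:W'\to W$ be an isometry, so that $W\cap g^{-1}W=W\cap W'$. By (T2), after replacing $g$ by $-g$ if necessary, we have $\rank Z\le2(n+2)/3$. The projection of $W$ onto $KZ$ is dual to $W^\#\cap KZ$, so it has $\lambda=-\lambda(Z)+o(1)$. The map $g-1$ has norm at most $2$, and it sends the projection of $W\cap W'$ onto $KZ$ injectively into $Z$. Hence
\[
\lambda(Z)\le-\lambda(Z)+\kappa-2+o(1).
\]
Now (T1) gives $\rank Z<\kappa/2$. For the last claim, apply (i) to $\varphi=(g-1)|_N$ if it is nonzero, and note that $\varphi^*V=\pr(KZ)$.
\end{proof}

\begin{prop}\label{prop:many}
There is $\kappa=\kappa(d)$ with the following property. Suppose that $\lambda(N)\ge2-9/n$ and that all members of $\widetilde\Omega$ are both $10$-typical and $\kappa$-typical. Then they fall into at least $\Delta^{3/2-O(1/n)}$ isometry classes.
\end{prop}

\begin{proof}
Let $C_2=C_2(d)$ be a large constant, chosen in Case I.

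\textbf{Case I: $\lambda(N)\ge C_2$.} Call a vector of $N^\#$ \emph{short} if it satisfies the length bound in Lemma \ref{lem:iso}(ii) for $\kappa=10$. Call $v\in V\setminus U$ \emph{special} if $B(v,v)\in\cO$, $|v|\le\Delta^5$, and $\pr(v)$ is a vector of $N^\#$ in the $K$-span of at most four short vectors.

Since $N$ is reduced, packing in dimension $nd$ shows that there are at most $\Delta^{O(1)}$ short vectors. Packing in dimension at most $4d$ then leaves $\Delta^{O(1)}$ choices for $\pr(v)$. There are also at most $\Delta^{O(1)}$ choices for $B(v,v)$, and these data determine $v$ up to $\SO(X)$. By Lemma \ref{lem:omega}(ii), at most $\Delta^{O(1)}D(N)^{1/3}$ elements of $\Omega$ consist of lattices containing a special vector.

By (A2), there is a set $\mathcal L$ of $\Delta^{2-o(1)}$ primes $\fl\nmid2\fa\fb\q$ of norm at most $\Delta^2$ at which $X$ is hyperbolic. Let $t_\fl\in\SO(X_\fl)$ have a uniformizer as an eigenvalue. Applying $t_\fl$ to the localization at $\fl$ permutes $\widetilde\Omega$ and $\Omega$. If $C_2$ is large, Lemma \ref{lem:omega}(i) therefore provides $W_0\in\widetilde\Omega$ such that no $t_\fl W_0$ with $\fl\in\mathcal L$ contains a special vector.

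We claim that these lattices are pairwise non-isometric. Suppose that $W=t_\fl W_0$ and $W'=t_{\fl'}W_0$ are isometric, with $\fl\ne\fl'$. Then $[W:W\cap W']\le\Delta^4$, so we may take $g$ and $Z$ as in Lemma \ref{lem:iso}(ii) with $\kappa=10$. The lattice $Z$ has rank at most $4$, covolume at most $\Delta^{4+o(1)}$ and minimum at least $1$. So $KZ$ is spanned by vectors of $Z$ of length at most $\Delta^5$. None of them is special, whence $Z\subset U$. Then $g$ is the identity on $X$, and $W\cap X=W'\cap X$. This is false at $\fl$.

\textbf{Case II: $\lambda(N)<C_2$.} We first choose representatives of $\Omega$ that are close to each other. Identify $X$ with the field $E=K(\sqrt{-\det X})$, equipped with a multiple of its norm form. The discriminant of $E$ is at most $\Delta^{O(1)}$ in absolute value. The maximal even lattices on $X$ are fractional ideals of $E$ with the same relative norm, so the ratio of two of them has the form $\mathfrak C/\overline{\mathfrak C}$. After applying an element $\xi/\bar\xi\in\SO(X)$, we may assume by Minkowski's bound that $\mathfrak C$ is integral of norm at most $\Delta^{O(1)}$. Maximal classic lattices are within bounded index of maximal even ones. Also, $N\perp(W\cap X)$ has index at most $D(N)$ in $W$. So there are representatives with
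\[
[W:W\cap W']\le\Delta^{\kappa/2-1}
\]
for any two of them, where $\kappa=\kappa(d)\ge10$.

Let $W_1,\dots,W_r$ be the representatives isometric to a given one, $W$. Take $g_i:W_i\to W$ as in Lemma \ref{lem:iso}(ii), and put $P=\sum_i\pr((g_i-1)V)$. This space is spanned over $\Q$ by vectors of $N^\#$ of length at most $\Delta^{O(1/n)}$. So, by Lemma \ref{lem:vol}(i),
\[
-C_2\le\lambda(N\cap P^\perp)-\lambda(N)=\lambda(N^\#\cap P)\le-(1-O(1/n))\dim P.
\]
Thus $\dim P\le2C_2$. All the $g_i$ act trivially on the orthogonal complement of $P\perp X$, so they lie in a compact orthogonal group of dimension $O(1)$.

If $g_i$ and $g_j$ agree on $N$, then $W_i$ and $W_j$ differ by an isometry of $X$. After discarding at most half of the indices, we may therefore assume that the restrictions $g_i|_N$ are distinct. Lemma \ref{lem:iso}(i), applied to their differences, gives $\|g_i-g_j\|\ge\Delta^{-O(1/n)}$. By packing, $r\le\Delta^{O(1/n)}$. Since $|\Omega|\ge\Delta^{3/2-O(1/n)}$ by Lemma \ref{lem:omega}(i), the result follows.
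\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
By Lemma \ref{lem:red}, it suffices to find a set of the stated size, consisting of maximal lattices of rank at most $n+2$, such that every reduced $N$ is represented by one of them. We then take their orthogonal sum. The first two bounds follow from Lemmas \ref{lem:embed} and \ref{lem:count}(ii), since $\fa=\cO$ when $n=1$.

Let $n$ be large. By Lemma \ref{lem:embed}(i), the reduced $N$ with $\Nm\fa\le\Delta^{1-4/n}$ are covered by a set of lattices of rank $n+1$ of size at most
\[
\Delta^{\mu(n+1)+(n+2)(1-4/n)/2+o(1)}\le\Delta^{\mu(n+2)-3/2}.
\]
Every other reduced $N$ has $\lambda(N)\ge2-9/n$. Let $\mathcal W$ be the set of classes of maximal lattices on the spaces $V$ attached to these $N$. Then $|\mathcal W|\le\Delta^{\mu(n+2)+o(1)}$. We take all members of $\mathcal W$ that fail to be $10$-typical or $\kappa$-typical. By Proposition \ref{prop:typ}, there are $\ll\Delta^{-2}|\mathcal W|$ of them.

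By Proposition \ref{prop:many}, each $N$ not yet covered is represented by at least $\Delta^{3/2-C_3/n}$ members of $\mathcal W$, where $C_3=C_3(d)$. Select each member of $\mathcal W$ independently with probability $\Delta^{-3/2+(C_3+1)/n}$. A given $N$ is missed with probability at most $\exp(-\Delta^{1/n})$, while the number of reduced classes is bounded by a fixed power of $\Delta$. So some selection misses no $N$ and has at most $\Delta^{\mu(n+2)-3/2+O(1/n)}$ members.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Two ingredients remain: a lower bound valid for all $n$, and the verification of admissibility.

\begin{prop}\label{prop:trace}
In an admissible family, $U_K(n)\ge\Delta^{n(n+1)/4-o(1)}$ for all $n\ge2$. For classic lattices this also holds for $n=1$.
\end{prop}

\begin{proof}
It suffices to prove the bound along a subsequence of any given sequence of fields. Passing to a subsequence, choose subfields $F\subset K$ with discriminant $\Delta_F=\Delta^{o(1)}$, of the largest degree for which this is possible. Then $f=[K:F]\ge2$, and there is $c_0>0$ such that all subfields of larger degree have discriminant at least $\Delta^{c_0}$.

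By (A1), there are an ideal $\q$ of squarefree norm $\Delta^{o(1)}$, a totally positive $\delta$ and a fractional ideal $\fc$ such that
\[
\fe:=\q\,\fd_{K/F}^{-1}=\delta\fc^2.
\]
No proper ideal extended from $F$ divides $\q$, so $\Tr_{K/F}\fe=\cO_F$. The kernel $\Gamma$ of $\Tr_{K/F}$ on $\fe$ has covolume $\Delta^{-1/2+o(1)}$. Its dual is the projection of $\q^{-1}\fd_F^{-1}\subseteq(\Delta_F\Nm\q)^{-1}\cO$ orthogonally to $F$.

If $\alpha\in\cO\setminus F$ has projection of length $t$, then $f\alpha-\Tr_{K/F}\alpha$ has length $ft$. So $F(\alpha)$ has discriminant $\ll\Delta_F^d(1+t)^{d^2}$, and $t$ is at least a fixed positive power of $\Delta$. By transference, $\Gamma$ has a $\Z$-basis whose lengths tend to $0$.

Let $G$ be the Gram matrix of the root lattice $A_n$ if $n\ge2$, and let $G=(1)$ if $n=1$. Give $\R^n$ the inner product $G$. Let $\mathcal H$ be the finite set of real $n\times n$ matrices whose entries are algebraic integers of degree at most $d$ with all conjugates in $[-2,2]$. Choose an orthogonal projection $\Pi$ of rank one that commutes with no non-scalar $G^{-1}H$, $H\in\mathcal H$. Above each real place of $F$, set $\Pi_\sigma=\Pi$ at one place $\sigma$ of $K$, set $\Pi_\sigma=1-\Pi$ at a second, and set $\Pi_\sigma=0$ at the rest.

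Fix a small $\varepsilon>0$. Let $\mathcal T$ be the set of totally positive definite symmetric matrices $T$ with entries in $\fe$, with diagonal in $2\fe$ if $n\ge2$, and such that
\[
\Tr_{K/F}T=G,\qquad\|G^{-1}\sigma(T)-\Pi_\sigma\|<\varepsilon\quad\text{for all }\sigma.
\]
The conditions at the real places define a fixed nonempty open subset of the affine space $\Tr_{K/F}T=G$. By what we know about $\Gamma$, we have $|\mathcal T|=\Delta^{n(n+1)/4+o(1)}$.

Let $M$ be $n$-universal. For $T\in\mathcal T$, it represents the module $(\fc^{-1})^n$ with the form $\delta^{-1}T$. So there are $x_1,\dots,x_n\in\fc M$ with $\delta B(x_i,x_j)=T_{ij}$. Let $x'_i$ belong in the same way to $T'\in\mathcal T$. The form $B_F=\Tr_{K/F}(\delta B)$ on $\fc M$ is totally positive definite with values in $\cO_F$. Put $H=(B_F(x_i,x'_j))$. By the Cauchy--Schwarz inequality, $\tau(H)\in\mathcal H$ for each real place $\tau$ of $F$.

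Let $\xi_\sigma,\xi'_\sigma:\R^n\to M\otimes_\sigma\R$ be the maps given by the two tuples, where the target has the form $\sigma(\delta B)$. Then $\xi_\sigma^*\xi_\sigma=G^{-1}\sigma(T)$, so $\|\xi_\sigma-\xi_\sigma\Pi_\sigma\|\le\sqrt\varepsilon$, and likewise for $\xi'_\sigma$. Hence the commutator of
\[
G^{-1}\tau(H)=\sum_{\sigma\mid\tau}\xi_\sigma^*\xi'_\sigma
\]
with $\Pi$ has norm $\ll\sqrt\varepsilon$. For small $\varepsilon$, this forces $H=\alpha G$. Here $\alpha\in\cO_F$, since $G$ has an entry $\pm1$, and all conjugates of $\alpha$ lie in $[-1,1]$. So $\alpha\in\{0,\pm1\}$. If $\alpha=\pm1$, then $x'_i=\alpha x_i$ and $T=T'$. Thus distinct matrices give tuples that are orthogonal for $B_F$, and $f\rank M\ge|\mathcal T|$.
\end{proof}

\begin{prop}\label{prop:adm}
\textup{(i)} Suppose that $h_2=\Delta^{o(1)}$ in a family. Suppose also that, for some $\beta<1$, the Dedekind zeta functions and quadratic Hecke $L$-functions of its fields have no zeros in $\operatorname{Re}s>\beta$. Then the family is admissible.

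\textup{(ii)} The family of all real quadratic fields is admissible.
\end{prop}

\begin{proof}
In both cases $|\mathcal C_b|=\Delta^{o(1)}$ for $b\le\Delta^A$; in (ii) this follows from genus theory.

(i) We may assume $\beta\ge1/2$. For a character $\chi$ of $\mathcal C_b$, the explicit formula \cite[Chapter 5]{IK} shows that $\sum_{\Nm\p\le x}\chi(\p)\log\Nm\p$ differs from its main term, $x$ or $0$, by $\ll x^\beta\log^2(x\Delta)$. So there is $x_0=\Delta^{o(1)}$ such that, for $x\ge x_0$, every class contains $\gg x/(|\mathcal C_b|\log x)$ primes of degree one and norm at most $x$. This gives (A1) and (A2).

(ii) Let $\mathcal C'$ be the quotient of $\mathcal C_b$ by the subgroup of elements $u\bar u$, the bar denoting conjugation. Conjugation acts trivially on $\mathcal C'$, so its class field is abelian over $\Q$. The Galois group has exponent dividing $4$, so the conductor divides $16b\Delta$. Dirichlet $L$-functions have no zeros in $\operatorname{Re}s>7/8$ by \cite{OAI}. Hence the count of primes in (i) holds for every class of $\mathcal C'$.

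Given $a\in\mathcal C_b$, there is thus a prime $\fl_0$ of degree one and norm $\Delta^{o(1)}$ whose class is $au\bar u$ for some $u$. By the pigeonhole principle, there are two more such primes $\fl_1,\fl_2$ lying in a common class $u'\in\mathcal C_b$ with the same image as $u$ in $\mathcal C'$. We may take the three norms to be distinct. Since $\mathcal C_b$ has exponent dividing $2$, we have $u'\bar u'=u\bar u$. So $\fl_0\fl_1\bar\fl_2$ lies in the class $a$. This proves (A1).

Let $\chi$ be a character of $\mathcal C_b$. If it factors through $\mathcal C'$, then it equals $1$ on the primes in the trivial class of $\mathcal C'$. Otherwise $\chi(u\bar u)=-1$ for some $u$. Then, for each prime $\fl$ with the same image as $u$ in $\mathcal C'$, either $\chi(\fl)=1$ or $\chi(\bar\fl)=1$. This proves (A2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:small}]
Theorem \ref{thm:small} follows from Theorem \ref{thm:up} and Propositions \ref{prop:trace} and \ref{prop:adm}. We have
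\[
\mu(n)+n-1=\mu(n+2)-\frac32=\frac{(n-1)(n+4)}4.
\]
So Theorems \ref{thm:low} and \ref{thm:up} give Theorem \ref{thm:main} for $n\ge n_0(d)$. For the remaining $n$, enlarge $C$; then (i) is trivial and (ii) follows from Theorem \ref{thm:small}.
\end{proof}

\end{document}
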